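\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\ndes}{ndes}
\DeclareMathOperator{\nmaj}{nmaj}
\DeclareMathOperator{\ldes}{ldes}
\DeclareMathOperator{\wdes}{wdes}
\DeclareMathOperator{\smaj}{smaj}
\DeclareMathOperator{\sort}{sort}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hilb}{Hilb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
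\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Euler--Mahonian Identities from Powers of Roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The left side of Carlitz's identity records the Hilbert series of quotients by powers of the coordinate vectors. These vectors form one of the two classes of roots of $\Z_r\wr S_n$. We find a monomial basis for the quotient by arbitrary powers of both classes. This gives a multivariate identity that has an identity of Beck and Braun as a residue, and a new Euler--Mahonian distribution on the groups $G(r,p,n)$. For an irreducible finite Coxeter group, the same construction gives an identity of Carlitz's shape exactly when the type is not $E_8$ or $H_4$. For Weyl groups not of type $E$, the numerator is the joint distribution of a weighted Coxeter descent number and a uniformly defined major index. In types $E_6$ and $E_7$ we obtain an identity with the expected marginals, but we do not prove that its numerator is positive.
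\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two of the oldest statistics on the symmetric group $S_n$ are read off from the places where a permutation falls.

\begin{definition}
For $\pi\in S_n$, put $\Des(\pi):=\{j:\pi(j)>\pi(j+1)\}$. Let $\des(\pi)$ be the size of this set and $\maj(\pi)$ the sum of its elements.
\end{definition}

With $[m]_q:=1+q+\dots+q^{m-1}$, their joint distribution is determined as follows.

\begin{theorem}[Carlitz \cite{Car}]\label{carlitz}
\[
\sum_{k\ge0}[k+1]_q^n\,t^k=\frac{\sum_{\pi\in S_n}t^{\des(\pi)}q^{\maj(\pi)}}{\prod_{j=0}^n(1-tq^j)}\,.
\]
\end{theorem}

Analogues are known for signed permutations \cite{ABR1,CG}, even-signed permutations \cite{Bia}, and the groups $\Z_r\wr S_n$ and $G(r,p,n)$ \cite{Bag,BaBi}. Beck and Braun \cite{BB} lifted many of them to multivariate identities by triangulating the cone over a cube. Related work treats projective reflection groups \cite{Cas}, further wreath product identities \cite{DS,Mou}, colored multisets \cite{DHS}, and descent bases for the semigroup algebra of the cube \cite{BO}. All of these results concern groups of monomial matrices or their subquotients.

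We start from the observation that $[k+1]_q^n$ is the Hilbert series of $\C[e_1,\dots,e_n]/\langle e_i^{k+1}\rangle$, and that the $e_i$ are roots of $\Z_r\wr S_n$. Let $W$ be a finite reflection group acting on $V$, with degrees $d_1,\dots,d_n$. Let $\cO$ be an orbit of roots of reflections of order two. We ask for an identity
\begin{equation}\label{shape}
\sum_{k\ge0}\Hilb\bigl(\Sym V/\langle\alpha^{2k+1}:\alpha\in\cO\rangle;q\bigr)\,t^k
=\frac{N(t,q)}{(1-t)\prod_{i=1}^n(1-t^{c_i}q^{d_i})}
\end{equation}
in which $N$ is a polynomial and the $W$-invariants contribute exactly the term $1$ of $N$. For $\cO=\{\pm e_i\}$ in type $B$, this is the identity of Chow and Gessel \cite{CG}. Our results are the following.
\begin{itemize}
\item For $\Z_r\wr S_n$ we treat both classes of roots at once, with arbitrary exponents (Theorem~\ref{main}). The resulting multivariate identity has one more variable than \cite[Theorem~5.14]{BB}, and that theorem is recovered from its pole at $t=1$.
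\item For $G(r,p,n)$ with $n\ge3$, identity \eqref{shape} holds for the roots $e_i-\zeta e_j$, with an explicit pair of statistics (Theorem~\ref{bivariate}).
\item For every Weyl group not of type $E$, including $D_n$, $F_4$ and $G_2$, the numerator in \eqref{shape} is the joint distribution of a weighted count of Coxeter descents and a Mahonian statistic. Both are defined without reference to type (Theorem~\ref{weyl}).
\item Among irreducible finite Coxeter groups, \eqref{shape} holds for every orbit of roots, except in types $E_8$ and $H_4$, where it is impossible (Theorem~\ref{class}).
\end{itemize}
One point remains open for real groups: we do not prove that the numerator has nonnegative coefficients in types $E_6$ and $E_7$. We do not treat the primitive non-real groups.

We borrow several ideas. The cones with scaled ray generators come from \cite{BB}, and our order on monomials comes from work on descent bases \cite{GS,ABR2}. In type $A$ the ideals in \eqref{shape} are zonotopal, and they are well understood \cite{AP,CP,KMT}. For Weyl groups we use the graded Ehrhart theory of Reiner and Rhoades \cite{RR} and theorems of Steinberg \cite{Ste} and Wirthm\"uller \cite{Wir}. The exceptional behavior of $E_8$ has close parallels for Jacobi forms \cite{Wir,Wan}, for centralizers of minimal nilpotent elements \cite{PPY,Yak}, and for lattice vertex algebras \cite{GG}, where the ideals $\langle\alpha^3\rangle$ occur.

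Section~\ref{groups} defines the statistics, and Section~\ref{tools} collects the geometric and algebraic tools. Section~\ref{wreath} treats wreath products, and Section~\ref{typeD} specializes to type $D$. Section~\ref{weylsec} treats Weyl groups, and Section~\ref{coxsec} completes the classification.

\section{Reflection groups and descents}\label{groups}

For $\pi\in S_n$ and $1\le j\le n$, let $\chi_j=1$ if $j\in\Des(\pi)$ and $\chi_j=0$ otherwise.

An element $w\in\Z_r\wr S_n$ is a permutation word whose letters carry colors in $\{0,\dots,r-1\}$. Order colored letters by decreasing color, and within a color by increasing value. Let $\pi\in S_n$ have the same relative order as $w$. Let $\nu_j\in\{0,\dots,r-1\}$ be congruent modulo $r$ to minus the color of the letter $j$. Then $w\mapsto(\pi,\nu)$ is a bijection onto $S_n\times\{0,\dots,r-1\}^n$.

For $p\mid r$, the subgroup $G(r,p,n)$ is defined by $p\mid\sum_j\nu_j$. When working in this subgroup we replace $\nu_n$ by $\lfloor\nu_n/p\rfloor$. This gives a bijection onto $S_n\times\{0,\dots,r-1\}^{n-1}\times\{0,\dots,\frac rp-1\}$.

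\begin{definition}
For $w\in G(r,p,n)$, put $\beta_j(w):=\nu_j+\chi_j$ and
\[
\ndes(w):=\sum_j\beta_j(w),\qquad \nmaj(w):=\sum_j j\,\beta_j(w).
\]
Let $\delta(w)=1$ if $r$ is even and $\nu_2\ge r/2$, and $\delta(w)=0$ otherwise. The \emph{level descent number} is
\[
\ldes(w):=\ndes(w)-\Bigl\lfloor\frac{\beta_1(w)+\delta(w)}2\Bigr\rfloor .
\]
\end{definition}

For $p=1$, the first two are the negative statistics of \cite{ABR1,Bag}, as presented in \cite[Section~5]{BB}.

\begin{example}
The element $w=[3^0\,2^1\,4^0\,1^1]$ of $G(2,2,4)$ has $\pi=[3\,2\,4\,1]$, $\nu=(1,1,0,0)$ and $\beta=(2,1,1,0)$. Hence $\ndes(w)=4$, $\nmaj(w)=7$ and $\ldes(w)=3$.
\end{example}

Now let $\Phi$ be an irreducible crystallographic root system with Weyl group $W$ and simple roots $\alpha_1,\dots,\alpha_n$. Short roots have squared length $2$, and all roots count as short in the simply laced case. Write the highest short root as $\theta=\sum_ic_i\alpha_i$.

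\begin{definition}
For $w\in W$, put $\Des(w):=\{i:w\alpha_i<0\}$. The \emph{weighted descent number} is $\wdes(w):=\sum_{i\in\Des(w)}c_i$.
\end{definition}

In types $A$ and $B$ all $c_i$ equal $1$. Weighting descents by the coefficients of a highest root goes back to Lam and Postnikov \cite{LP}.

\section{Cones and power ideals}\label{tools}

\subsection{Cones and leading exponents}

The half-open cones of the braid arrangement partition $\N^n$ into the sets
\[
C_\pi:=\Bigl\{\sum_{j=1}^n\beta_j\,(e_{\pi(1)}+\dots+e_{\pi(j)}):\ \beta_j\in\Z,\ \beta_j\ge\chi_j\Bigr\},\qquad\pi\in S_n.
\]
Indeed, $b\in C_\pi$ exactly when $\pi$ lists the positions of $b$ by decreasing entry, with ties listed by increasing position. We use the $\beta_j$ as coordinates on $C_\pi$. Thus $\max b=\sum\beta_j$ and $|b|:=\sum b_j=\sum j\beta_j$.

Let $\sort(b)$ be the weakly decreasing rearrangement of $b$. Order $\N^n$ by comparing the vectors $\sort(b)$ lexicographically, and break ties by comparing the vectors $b$ lexicographically. The \emph{leading exponent} of a polynomial is its largest exponent in this order. The next lemma is a form of the straightening rule in \cite{ABR2}.

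\begin{lemma}\label{lead}
Let $f$ have leading exponent $b\in C_\pi$. Let $g$ have leading exponent $\gamma$, and suppose that its set of exponents is stable under $S_n$. Then $fg$ has leading exponent $b+\gamma^\pi\in C_\pi$, where $\gamma^\pi:=\sum_j\gamma_je_{\pi(j)}$.
\end{lemma}

\begin{proof}
Let $b'$ and $\gamma'$ be exponents of $f$ and $g$. Lexicographically,
\[
\sort(b'+\gamma')\le\sort(b')+\sort(\gamma')\le\sort(b)+\gamma .
\]
Equality throughout forces $b'$ and $\gamma'$ to be rearrangements of $b$ and $\gamma$ that are sorted by a common permutation. The pairs $(b'_l,\gamma'_l)$ are then a rearrangement of the pairs $(b_l,\gamma^\pi_l)$, and these form a chain in the componentwise order.

Suppose the two lists of pairs differ, first at position $l$. If $b'_l\ne b_l$, then $b'_l<b_l$ because $b$ is leading, and so $\gamma'_l\le\gamma^\pi_l$. If $b'_l=b_l$, then $\gamma'_l<\gamma_l^\pi$, because $\gamma^\pi$ decreases weakly from left to right along equal entries of $b$. In both cases $b'+\gamma'$ is smaller than $b+\gamma^\pi$.
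\end{proof}

\subsection{Powers of roots}

For $\alpha\in V$ and $f\in\C[V]$, let $\deg_\alpha f$ be the degree of $f(x+s\alpha)$ in $s$. A form of degree $d$ vanishes at $\alpha$ to order $d-\deg_\alpha f$. For a finite set $\cO\subset V$, put
\[
\cF_m:=\{f\in\C[V]:\deg_\alpha f\le m\text{ for all }\alpha\in\cO\},\qquad
\cR:=\bigoplus_{k\ge0}\cF_{2k}\,t^k .
\]
Let $\Sym V$ act on $\C[V]$ by differentiation. Then $\cF_m$ is the space annihilated by $\langle\alpha^{m+1}:\alpha\in\cO\rangle$. So $\cF_m$ and the quotient by this ideal have the same Hilbert series, which we denote by $P_m(q)$. The left side of \eqref{shape} is the bigraded Hilbert series of the algebra $\cR$.

Suppose that a reflection group $W$ permutes the lines through $\cO$. Let $f_1,\dots,f_n$ be basic invariants, of degrees $d_i$. Their Jacobian $J$ is, up to a scalar, the product of the equations of the mirrors, taken once for each reflection.

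\begin{definition}
The $f_i$ are \emph{good}, with \emph{levels} $c_1,\dots,c_n\ge1$, if $\cR^W$ equals $\cB:=\C[t,f_1t^{c_1},\dots,f_nt^{c_n}]$. We then put $\cD(t,q):=(1-t)\prod_i(1-t^{c_i}q^{d_i})$.
\end{definition}

This notion and the following test are adapted from \cite{PPY}.

\begin{lemma}\label{jac}
If $f_i\in\cF_{2c_i}$ for all $i$, and $\deg_\alpha J=2\sum_ic_i-1$ for some $\alpha\in\cO$, then the $f_i$ are good.
\end{lemma}

\begin{proof}
Choose coordinates $\xi,\eta_2,\dots,\eta_n$ with $\alpha=(1,0,\dots,0)$. Let $f_i^\bullet$ be the part of $f_i$ of degree $2c_i$ in $\xi$. The Jacobian of the $f_i^\bullet$ is the part of $J$ of degree $2\sum c_i-1$ in $\xi$, which is nonzero. So the $f_i^\bullet$ are algebraically independent. Hence $\deg_\alpha\sum_a\lambda_af^a$ is the maximum of $2\sum_ia_ic_i$ over all $a$ with $\lambda_a\neq0$.
\end{proof}

\begin{lemma}\label{series}
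Let the $f_i$ be good. Let $\cB\subseteq\cR'\subseteq\cR$ be a bigraded algebra such that, for each $f\in\C[V]$, we have $ft^k\in\cR'$ for large $k$. Then $\cR'$ is a finite $\cB$-module, and its Hilbert series is $N/\cD$ with $N\in\Z[t,q]$ and $N(1,q)=\prod_i[d_i]_q$. If $\cR'$ is Cohen--Macaulay, then it is free over $\cB$, and $N$ enumerates a basis by bidegree.
\end{lemma}

\begin{proof}
The algebra $\cR$ is integral over the polynomial ring $\cB=\cR^W$ and lies in a finite extension of its fraction field. So $\cR$ is a finite $\cB$-module, and so is its submodule $\cR'$. This gives $N\in\Z[t,q]$ and the last assertion. The coefficient of $q^d$ in $(1-t)N/\cD$ is a polynomial in $t$ whose value at $t=1$ is $\dim\C[V]_d$. Hence $N(1,q)=\prod_i(1-q^{d_i})/(1-q)^n$.
\end{proof}

\section{Wreath products}\label{wreath}

In this section $V=\C^n$, and $\cF_m$, $P_m$, $\cR$ refer to
\[
\cO_r:=\{e_i-\zeta e_j:\ i\ne j,\ \zeta^r=1\}.
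\]

\subsection{Bivariate identities}

\begin{theorem}\label{bivariate}
Let $r\ge2$, $n\ge3$ and $p\mid r$. Then
\[
\sum_{k\ge0}P_{2k}(q)\,t^k=\frac{\sum_{w\in G(r,p,n)}t^{\ldes(w)}q^{\nmaj(w)}}{(1-t)\prod_{j=1}^n(1-t^{c_j}q^{d_j})}\,,
\]
where $(d_j,c_j)=(rj,r)$ for $3\le j<n$, $(d_n,c_n)=(\frac{rn}p,\frac rp)$, and
\[
(d_1,c_1),\ (d_2,c_2)=\begin{cases}(r,\frac{r-1}2),\ (2r,r)&\text{if $r$ is odd},\\[2pt](2r,r-1),\ (r,\frac r2)&\text{if $r$ is even}.\end{cases}
\]
Moreover, $G(r,p,n)$ has good basic invariants with these degrees and levels, and $\cR$ is free over its invariants.
\end{theorem}

\subsection{Multivariate identities}

Given $\pi\in S_n$, we abbreviate $y_j:=z_0z_{\pi(1)}\cdots z_{\pi(j)}$. In a sum over $w$, the permutation $\pi$ is the one attached to $w$. The identity we generalize is the following.

\begin{theorem}[Beck--Braun {\cite[Theorem 5.14]{BB}}]\label{bb}
\[
\sum_{a\ge0}\prod_{j=1}^n[a+1]_{z_j}\,z_0^a=\sum_{w\in\Z_r\wr S_n}\frac{\prod_jy_j^{\beta_j(w)}}{(1-z_0)\prod_{j=1}^n(1-y_j^r)}\,.
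\]
\end{theorem}

\begin{definition}
For $b\in C_\pi$ with coordinates $\beta_j$, put
\[
\lambda_0(b):=\beta_1-\Bigl\lfloor\frac{\beta_1-\chi_1}r\Bigr\rfloor+2\sum_{j\ge2}\beta_j .
\]
Call $b$ \emph{exceptional} if $r$ is even, $n\ge3$, $\chi_1=\beta_2=0$ and $\beta_1\equiv r\pmod{2r}$. Let $\lambda(b):=\lambda_0(b)+1$ if $b$ is exceptional, and $\lambda(b):=\lambda_0(b)$ otherwise. Put
\[
L_{a,m}:=\{b\in\N^n:\ \max b\le a,\ \lambda(b)\le m\}.
\]
\end{definition}

\begin{theorem}\label{main}
Let $r\ge1$ and $n\ge2$. For all $a,m\ge0$, the monomials with exponents in $L_{a,m}$ form a basis of
\[
\C[e_1,\dots,e_n]\big/\bigl\langle e_i^{a+1},\ (e_i-\zeta e_j)^{m+1}:\ i\ne j,\ \zeta^r=1\bigr\rangle .
\]
Their generating function is
\[
\sum_{a,m\ge0}z_0^a\,t^m\sum_{b\in L_{a,m}}z^b
=\sum_{w\in\Z_r\wr S_n}\frac{t^{2\ndes(w)-\beta_1(w)}\prod_jy_j^{\beta_j(w)}}{(1-t)(1-z_0)(1-t^{r-1}y_1^r)\prod_{j=2}^n(1-t^{2r}y_j^r)}\ -\ X .
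\]
Here $X=0$ if $r$ is odd or $n=2$, and otherwise
\[
X=\sum_{\substack{\pi\in S_n\\1,2\notin\Des(\pi)}}\frac{t^{r-1}y_1^r\prod_{j\in\Des(\pi)}t^2y_j}{(1-z_0)(1-t^{2r-2}y_1^{2r})\prod_{j=3}^n(1-t^2y_j)}\,.
\]
\end{theorem}

Multiplying by $1-t$ and setting $t=1$ gives Theorem~\ref{bb}, term by term. For $r=1$ it gives \cite[Theorem 4.1]{BB}.

\begin{proof}
We first show that the leading exponents of elements of $\cF_m$ are exactly the $b$ with $\lambda(b)\le m$. Put $\varepsilon:=(-1)^{r-1}$. For $b\in C_\pi$ put
\[
i:=\pi(1),\qquad j:=\pi(2),\qquad M:=b_i+b_j,\qquad s:=\lfloor(\beta_1-\chi_1)/r\rfloor .
\]
Then $\lambda_0(b)=M-s$ and $\lambda(b)\le M$.

\emph{Step 1: necessity.} Let $f\in\cF_m$ have leading exponent $b$. We may assume $m<M$. Collect the terms of $f$ that have degree $M$ in $x_i,x_j$ and agree with $x^b$ in the other variables. They define a nonzero binary form $u(x_i,x_j)$ of degree $M$. Differentiation along $e_i-\zeta e_j$ respects this grouping of terms, so $u$ vanishes to order at least $M-m$ at each of these $r$ vectors. Hence $(x_i^r+\varepsilon x_j^r)^{M-m}$ divides $u$.

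Since $b$ is leading, no exponent in $u$ exceeds $b_i$, and so $(x_ix_j)^{b_j}$ divides $u$. If $\chi_1=1$, then $j<i$ and $b_j<b_i$. Exchanging $b_i$ and $b_j$ then gives a larger exponent, which cannot occur in $f$. Thus $x_i^{b_j+\chi_1}x_j^{b_j}$ divides $u$ in all cases. Comparing degrees gives
\[
r(M-m)+2b_j+\chi_1\le M .
\]
This says $M-m\le s$, that is, $m\ge\lambda_0(b)$.

Suppose now that $b$ is exceptional and $m=\lambda_0(b)$. Then $s$ is odd, and $\bar b:=b-rse_i$ has the entry $b_j$ in each of the positions $\pi(1),\pi(2),\pi(3)$. For each of these three positions $h$, let $a_h$ be the coefficient of $x^{\bar b+rse_h}$ in $f$. For any two of them, $h$ and $h'$, the argument above shows that the corresponding binary form of degree $M$ is divisible by $(x_hx_{h'})^{b_j}(x_h^r-x_{h'}^r)^s$. This product also has degree $M$, so $a_h=-a_{h'}$. The three equations force $a_i=0$, a contradiction.

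\emph{Step 2: sufficiency.} Put
\[
g:=\sum_lx_l^{2r}+2\varepsilon\sum_{l<l'}x_l^rx_{l'}^r,\qquad h_i:=x_i^r+\varepsilon\sum_{l\ne i}x_l^r .
\]
Let $\alpha=e_l-\zeta e_{l'}$. The form $x_l^r+\varepsilon x_{l'}^r$ vanishes at $\alpha$, so it has $\deg_\alpha\le r-1$. Modulo terms free of $x_l$ and $x_{l'}$, the polynomial $g$ is the square of this form plus $x_l^r+x_{l'}^r$ times a polynomial in the other variables. Hence $\deg_\alpha g\le2r-2$. Likewise $\deg_\alpha h_i\le r-1$, unless $r$ is even and $i\notin\{l,l'\}$, in which case $\deg_\alpha h_i\le r$.

Let $\bar b:=b-rse_i\in C_\pi$, and define
\[
\phi_b:=x^{\bar b}\,g^{\lfloor s/2\rfloor}\,h_i^{\,s-2\lfloor s/2\rfloor}.
\]
By Lemma~\ref{lead}, its leading exponent is $b$. Since $\deg_\alpha x^{\bar b}=\bar b_l+\bar b_{l'}\le M-rs$, we obtain
\[
\deg_\alpha\phi_b\le M-rs+(r-1)s=\lambda_0(b),
\]
except that the bound increases by $1$ when $r$ is even, $s$ is odd and $i\notin\{l,l'\}$. In that case $\bar b_l+\bar b_{l'}<M-rs$, unless $\bar b_{\pi(1)}=\bar b_{\pi(3)}$. The last equality means that $b$ is exceptional. So $\phi_b\in\cF_{\lambda(b)}$.

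\emph{Step 3: the basis.} The space annihilated by the ideal in the theorem consists of the elements of $\cF_m$ whose exponents have all entries at most $a$. This condition can be read off from the leading exponent. So the $\phi_b$ with $b\in L_{a,m}$ form a basis of that space. Their pairing with the monomials indexed by $L_{a,m}$ is triangular with nonzero diagonal. This proves the first assertion.

\emph{Step 4: the identity.} The left side equals
\[
\frac1{(1-t)(1-z_0)}\sum_\pi\sum_{b\in C_\pi}t^{\lambda(b)}\prod_jy_j^{\beta_j}.
\]
Replace $\lambda$ by $\lambda_0$ for the moment. Adding $r$ to $\beta_1$ adds $r-1$ to $\lambda_0$, and adding $r$ to another coordinate adds $2r$. The points with $\chi_j\le\beta_j<\chi_j+r$ for all $j$ are those with coordinates $\beta_j(w)$, and there $\lambda_0=2\ndes(w)-\beta_1(w)$. Summing geometric series gives the sum over $w$. Restoring $\lambda$ subtracts $t^{\lambda_0(b)}\prod_jy_j^{\beta_j}/(1-z_0)$ for each exceptional $b$, and these terms add up to $X$.
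\end{proof}

\begin{example}
Take $r=2$, $m=1$ and $a\ge2$. For $n=2$ the basis is $1,e_1,e_2,e_1^2$. For $n\ge3$ the exponent $(2,0,\dots,0)$ is exceptional and drops out, because the squares $(e_i\pm e_j)^2$ then span all quadrics.
\end{example}

The number $\lambda_0(b)$ is odd when $b$ is exceptional. Therefore $\lambda(b)\le2k$ if and only if $\ell(b)\le k$, where $\ell(b):=\lceil\lambda_0(b)/2\rceil$. We call $\ell(b)$ the \emph{level} of $b$. Thus
\begin{equation}\label{levelsum}
\sum_{k\ge0}P_{2k}(q)\,t^k=\frac1{1-t}\sum_{b\in\N^n}t^{\ell(b)}q^{|b|}.
\end{equation}
Let $\sigma_j$ denote the $j$th elementary symmetric polynomial.

\begin{proposition}\label{cm}
For all $r\ge1$ and $n\ge2$, the algebra $\cR$ is Cohen--Macaulay.
\end{proposition}

\begin{proof}
We have $g\in\cF_{2r-2}$ and $\sigma_j\in\cF_2$. Consider the products $\phi_b\,g^{a_1}\sigma_2^{a_2}\cdots\sigma_n^{a_n}$, where $a\in\N^n$ and $b$ runs over the finitely many points with $\chi_1\le\beta_1<\chi_1+2r$ and $\beta_j=\chi_j$ for $j\ge2$. By Lemma~\ref{lead}, their leading exponents run through $\N^n$ exactly once. The leading exponent of such a product has level $k=\ell(b)+(r-1)a_1+a_2+\dots+a_n$, and the product lies in $\cF_{2k}$.

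By the proof of Theorem~\ref{main}, the products of level at most $k$ therefore form a basis of $\cF_{2k}$. So $\cR$ is free of finite rank over the polynomial ring $\C[t,gt^{r-1},\sigma_2t,\dots,\sigma_nt]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bivariate}]
Put $\rho_j:=d_j/j$. Adding $\rho_j$ to $\beta_j$ adds $c_j$ to $\ell(b)$ and $d_j$ to $|b|$. By \eqref{levelsum}, the numerator thus enumerates the points with $\chi_j\le\beta_j<\chi_j+\rho_j$ for all $j$. Send $w$ to the point of $C_\pi$ with coordinates
\[
\beta(w)+\delta(w)\,(r,-r/2,0,\dots,0).
\]
This is a bijection from $G(r,p,n)$ onto those points. The image $b$ of $w$ satisfies $|b|=\nmaj(w)$ and $\lambda_0(b)=2\ndes(w)-\beta_1(w)-\delta(w)$. Hence $\ell(b)=\ldes(w)$, and the identity follows.

Write $\sigma_j'$ for $\sigma_j(x_1^r,\dots,x_n^r)$. Take $(f_1,f_2)=(\sigma_1',\sigma_2')$ for odd $r$ and $(f_1,f_2)=(g,\sigma_1')$ for even $r$. Take $f_j=\sigma_j'$ for $3\le j<n$, and $f_n=\sigma_n^{r/p}$. These are basic invariants, since $g=\sigma_1'^2-4\sigma_2'$ for even $r$, and $f_j\in\cF_{2c_j}$. The Jacobian is a multiple of $\sigma_n^{r/p-1}\prod_{i<j}(x_i^r-x_j^r)$. For $\alpha=e_1-e_2$ it has
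\[
\deg_\alpha J=2\Bigl(\frac rp-1\Bigr)+2r(n-2)+\begin{cases}r&\text{if $r$ is odd},\\ r-1&\text{if $r$ is even},\end{cases}
\]
which equals $2\sum c_j-1$. Now apply Lemma~\ref{jac}, Proposition~\ref{cm} and Lemma~\ref{series}.
\end{proof}

\section{Type $D$}\label{typeD}

For $r=p=2$, the set $\cO_2$ spans the root lines of $D_n$, and the left side of Theorem~\ref{bivariate} has a closed form.

\begin{corollary}\label{Dcor}
For $n\ge3$, the quotient by $\langle(e_i\pm e_j)^{2k+1}\rangle$ has Hilbert series
\[
P_{2k}(q)=[k+1]_q^n+\sum_{j=0}^{k-1}q^{4k-3j-2}\Bigl(n(1+q)[j+1]_q^{n-1}+q^2\sum_{i=1}^n[j]_q^{i-1}[j+1]_q^{n-i}\Bigr),
\]
and
\[
\sum_{k\ge0}P_{2k}(q)\,t^k=\frac{\sum_{w\in D_n}t^{\ldes(w)}q^{\nmaj(w)}}{(1-t)(1-tq^2)(1-tq^4)(1-tq^n)\prod_{j=3}^{n-1}(1-t^2q^{2j})}\,.
\]
\end{corollary}

\begin{proof}
The second formula is Theorem~\ref{bivariate}. For the first, note that $\ell(b)\le k$ means $b_{\pi(1)}+3b_{\pi(2)}+\chi_1\le4k$. All of $\{0,\dots,k\}^n$ satisfies this. Any other solution has a single entry $b_i>k$, which we write as $4k-3j-s$ with $0\le j<k$ and $s\in\{0,1,2\}$. The condition then says that the other entries are at most $j$, and that those to the left of position $i$ are less than $j$ if $s=0$.
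\end{proof}

In particular,
\begin{equation}\label{Dcount}
P_{2k}(1)=(k+1)^n+k^n+2n\sum_{j=1}^kj^{n-1}.
\end{equation}

\begin{example}\label{D4}
For $D_4$ the numerator is
\begin{align*}
(1+tq^3)\bigl[&(1+tq+tq^2+tq^3)(1+5tq^2+3tq^3+3t^2q^5)\\
&+(tq+tq^2+tq^3+t^2q^4)(3+3tq^2+5tq^3+t^2q^5)\bigr].
\end{align*}
\end{example}

We will see that $\ldes$ is distributed on $D_n$ like the weighted count $\wdes$ of Coxeter descents. The type-$D$ identity in \cite[Section~7]{BB} instead counts negative descents. Other identities for Coxeter descents in type $D$ appear in \cite{BZ}.

\section{Weyl groups}\label{weylsec}

Let $\Phi$, $W$, $\theta$ and $c_i$ be as in Section~\ref{groups}, and let $\cO$ be the set of short roots.

\subsection{Identities involving the Voronoi cell}

Let $\Lambda$ be the dual of the root lattice, with basis $\omega_1,\dots,\omega_n$ dual to the simple roots. The role of the cube is taken by the Voronoi cell of the root lattice,
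\[
\cV:=\{\mu:(\mu,\alpha)\le1\text{ for all }\alpha\in\cO\}.
\]
Every $\mu\in\Lambda$ is uniquely of the form $w\sum m_i\omega_i$ with $m_i\ge0$ for all $i$ and $m_i\ge1$ for $i\in\Des(w)$. It lies in $k\cV$ exactly when $\sum c_im_i\le k$. Hence
\begin{equation}\label{ehr}
\sum_{k\ge0}|k\cV\cap\Lambda|\,t^k=\frac{\sum_{w\in W}t^{\wdes(w)}}{(1-t)\prod_i(1-t^{c_i})}\,.
\end{equation}

Let $\cA_k$ be the span of the functions $e^\mu(x):=\exp(\mu,x)$ with $\mu\in k\cV\cap\Lambda$, and put $\cA:=\bigcup_k\cA_k$. Taylor expansion maps $\cA$ onto every truncation of $\C[V]$. Let $\cH_k$ be the span of the lowest Taylor terms of the elements of $\cA_k$, so that $\dim\cH_k=|k\cV\cap\Lambda|$. This is the least space of de Boor and Ron \cite{dBR}. The algebra $\cH:=\bigoplus_k\cH_kt^k$ is the harmonic algebra of $\cV$, and its Hilbert series is the $q$-Ehrhart series of \cite{RR}.

The operator $\prod_{j=-k}^k(\partial_\alpha-j)$ kills $\cA_k$ for each $\alpha\in\cO$. Taking lowest terms shows that $\partial_\alpha^{2k+1}$ kills $\cH_k$. Hence
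\begin{equation}\label{incl}
\cH_k\subseteq\cF_{2k}.
\end{equation}

Put $\mu_w:=w\sum_{i\in\Des(w)}\omega_i$. Steinberg \cite{Ste} proved that the $e^{\mu_w}$ form a basis of $\cA$ over $\cA^W$. Their images therefore span the coinvariant algebra $\cC$ of $W$. Since $\dim\cC=|W|$, these images form a basis. The \emph{order} of a nonzero element of $\cC$ is the degree of its lowest term.

\begin{definition}
List $W$ as $w_1,w_2,\dots$ with $\wdes$ weakly increasing, breaking ties arbitrarily. Let $U_j\subseteq\cC$ be the span of $e^{\mu_{w_1}},\dots,e^{\mu_{w_j}}$. The \emph{Steinberg major index} $\smaj(w_j)$ is the largest order of an element of $e^{\mu_{w_j}}+U_{j-1}$.
\end{definition}

Passing from $U_{j-1}$ to $U_j$ increases $\dim(U_j\cap\cC_{\ge d})$ by one exactly when $d\le\smaj(w_j)$. So the span of the lowest terms of $U_j$ has Hilbert series $\sum_{i\le j}q^{\smaj(w_i)}$. In particular, $\smaj$ is Mahonian in every type: its distribution is $\prod_i[d_i]_q$. The joint distribution of $(\wdes,\smaj)$ does not depend on how ties are broken.

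\begin{theorem}\label{weyl}
Let $\Phi\ne E_8$. Then $W$ has good basic invariants with levels $c_1,\dots,c_n$. Number the degrees accordingly.
\begin{enumerate}
\item[(a)] The algebra $\cH$ is finitely generated, and its Hilbert series is $N/\cD$ with $N\in\Z[t,q]$,
\[
N(t,1)=\sum_{w\in W}t^{\wdes(w)}\qquad\text{and}\qquad N(1,q)=\prod_i[d_i]_q .
\]
\item[(b)] If $\Phi\neq E_6,E_7$, then $\cH=\cR$, this algebra is Cohen--Macaulay, and
\[
\sum_{k\ge0}\Hilb\bigl(\Sym V/\langle\alpha^{2k+1}:\alpha\in\cO\rangle;q\bigr)\,t^k
=\frac{\sum_{w\in W}t^{\wdes(w)}q^{\smaj(w)}}{(1-t)\prod_i(1-t^{c_i}q^{d_i})}\,.
\]
\end{enumerate}
\end{theorem}

The pairs $(d_i,c_i)$ are as follows.
\[
\begin{array}{c|l}
A_n&(j,1),\ 2\le j\le n+1\\
B_n&(2j,1),\ 1\le j\le n\\
C_n&(2,1),(4,1),\ (2j,2),\ 3\le j\le n\\
D_n&(2,1),(4,1),(n,1),\ (2j,2),\ 3\le j\le n-1\\
G_2&(2,1),(6,2)\\
F_4&(2,1),(6,2),(8,2),(12,3)\\
E_6&(2,1),(5,1),(6,2),(8,2),(9,2),(12,3)\\
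E_7&(2,1),(6,2),(8,2),(10,2),(12,3),(14,3),(18,4)
\end{array}
\]

\subsection{Invariants of the harmonic algebra}

We use Wirthm\"uller's theorem \cite[Theorem 3.6]{Wir}; see \cite{Wan} for definitions and a second proof. It states that, for $\Phi\ne E_8$, the $W$-invariant weak Jacobi forms for the root lattice form a polynomial algebra over the ring of modular forms for $\mathrm{SL}_2(\Z)$. The generators $\varphi_0,\dots,\varphi_n$ have weights $-d_i$ and indices $c_i$, where $(d_0,c_0)=(0,1)$ and the other pairs are those in the table.

\begin{lemma}\label{wirt}
For $\Phi\ne E_8$ there are $\psi_i\in\cA_{c_i}^W$, $1\le i\le n$, whose lowest terms $f_i$ are basic invariants of degrees $d_i$.
\end{lemma}

\begin{proof}
Write $\varphi_i=\sum_{l\ge0,\,\mu\in\Lambda}a_i(l,\mu)e^{2\pi\sqrt{-1}\,l\tau}e^\mu(x)$, and let $\psi_i$ be the part with $l=0$. For $\alpha\in\cO$, the elliptic transformation law gives
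\[
a_i(0,\mu)=a_i\bigl(c_i-(\mu,\alpha),\,\mu-c_i\alpha\bigr).
\]
Hence $\psi_i\in\cA^W_{c_i}$. If the lowest Taylor term of $\varphi_i$ in $x$ has degree $d$, then its coefficients are modular forms of weight $d-d_i$. So $\psi_i$ vanishes at $0$ to order at least $d_i$.

We claim that the monomials $\psi^a=\psi_0^{a_0}\cdots\psi_n^{a_n}$ with $\sum a_ic_i=k$ are linearly independent. Suppose that $\sum\lambda_a\psi^a=0$. Since $\psi_i(-x)=(-1)^{d_i}\psi_i(x)$, we may assume that the numbers $\sum a_id_i$ all have the same parity. Choose modular forms $M_a$ with constant term $1$ such that the products $M_a\varphi^a$ have a common weight. Then $\sum\lambda_aM_a\varphi^a$ has no terms with $l=0$, so it is the discriminant $\Delta$ times an invariant weak Jacobi form. By Wirthm\"uller's theorem, $\Delta$ divides each $\lambda_aM_a$. Hence $\lambda_a=0$.

The number of these monomials equals the number of dominant points of $k\cV\cap\Lambda$, which is $\dim\cA_k^W$. So they form a basis of $\cA_k^W$. Express $1\in\cA_1^W$ in this basis and evaluate at $0$. This shows that $\psi_0$ is a linear combination of $1$ and the other $\psi_i$. Therefore $\psi_1,\dots,\psi_n$ generate $\cA^W$.

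Let $f_i$ be the part of $\psi_i$ of degree $d_i$. For each $d$, the algebra $\cA^W$ maps onto $\C[V]^W/\C[V]^W_{>d}$. This quotient is thus spanned by the monomials in $\psi_1,\dots,\psi_n$ with $\sum a_id_i\le d$, and their number equals its dimension. It follows that the $f^a$ with $\sum a_id_i=d$ form a basis of $\C[V]^W_d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{weyl}]
By Lemma~\ref{wirt} and \eqref{incl}, we have $f_i\in\cH_{c_i}\subseteq\cF_{2c_i}$. Since $\theta$ is short and dominant, $(\theta,\gamma^\vee)\in\{0,1\}$ for every positive root $\gamma\ne\theta$. Also $\sum_{\gamma>0}(\theta,\gamma^\vee)=2\sum c_i$. So exactly $2\sum c_i-1$ positive roots are not orthogonal to $\theta$, and this number is $\deg_\theta J$. By Lemma~\ref{jac}, the $f_i$ are good. Part (a) follows from Lemma~\ref{series}, applied to $\cH$, together with \eqref{ehr}.

For (b), note that $\cH$ and $\cR$ depend only on $\cO$. By \eqref{incl}, they agree once we know that $P_{2k}(1)=|k\cV\cap\Lambda|$. There are three cases.
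\begin{itemize}
\item In type $B_n$, the short roots lie on the coordinate axes. Both numbers equal $(2k+1)^n$. The algebra $\cR$ is a normal affine semigroup ring, so it is Cohen--Macaulay \cite{Hoc}.
\item In types $A$ and $G_2$, the short roots form a system $A_{n-1}$ for some $n$. The algebra of Section~\ref{wreath} with $r=1$ is a polynomial ring over the present $\cR$ in the variable $x_1+\dots+x_n$. So $\cR$ is Cohen--Macaulay by Proposition~\ref{cm}. For $r=1$ we have $\ell(b)=\chi_1+\sum_{j\ge2}\beta_j$. By \eqref{levelsum}, the Hilbert series of $\cR$ is
\[
\frac{\sum_{\pi\in S_n}t^{\des(\pi)}q^{\maj(\pi)}}{(1-t)\prod_{j=2}^n(1-tq^j)}\,.
\]
At $q=1$ this is \eqref{ehr} for $A_{n-1}$.
\item In types $C_n$, $D_n$ and $F_4$, the short roots form a system $D_n$, so $\cR$ is Cohen--Macaulay by Proposition~\ref{cm}. Here $\Lambda=\Z^n\cup(\Z+\frac12)^n$, and $k\cV$ is defined by $|\mu_i|+|\mu_j|\le k$ for $i\ne j$. The cube $[-\frac k2,\frac k2]^n$ contains $(k+1)^n+k^n$ points of $\Lambda$. Every other point of $k\cV\cap\Lambda$ has one coordinate $\pm(k-\frac j2)$ with $0\le j<k$, and $j+1$ choices for each remaining coordinate. The total agrees with \eqref{Dcount}.
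\end{itemize}

It remains to identify $N$, and for this we use only that $\cH$ is Cohen--Macaulay. By Lemma~\ref{series}, $\cH$ has a $\cB$-basis $\{b_jt^{k_j}\}$ with $b_j$ homogeneous, and $N=\sum_jt^{k_j}q^{\deg b_j}$. Setting $t=1$ shows that the $b_j$ form a basis of $\C[V]$ over $\C[V]^W$, and hence a basis of $\cC$. So the image $\overline{\cH}_k$ of $\cH_k$ in $\cC$ has basis $\{b_j:k_j\le k\}$. By (a), its dimension is the number of $w$ with $\wdes(w)\le k$.

The products $e^{\mu_w}\psi_1^{a_1}\cdots\psi_n^{a_n}$ with $\wdes(w)+\sum a_ic_i\le k$ lie in $\cA_k$. They are independent by Steinberg's theorem, so by \eqref{ehr} they form a basis. Hence the image $U$ of $\cA_k$ in $\cC$ has basis $\{e^{\mu_w}:\wdes(w)\le k\}$. Every nonzero homogeneous element of $\overline{\cH}_k$ is the lowest term of an element of $U$, and the two spaces have the same dimension. Therefore
\[
\sum_{k_j\le k}q^{\deg b_j}=\sum_{\wdes(w)\le k}q^{\smaj(w)}
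\]
for every $k$, which gives the formula for $N$.
\end{proof}

Comparing Theorem~\ref{weyl} with Theorem~\ref{carlitz}, with \cite{CG}, and with Corollary~\ref{Dcor} gives the following.

\begin{corollary}
The pair $(\wdes,\smaj)$ is equidistributed with $(\des,\maj)$ in type $A$, with the descent number and flag major index in type $B$, and with $(\ldes,\nmaj)$ in type $D$.
\end{corollary}

\begin{example}
Root systems with the same short roots have the same series. So the distribution of $(\wdes,\smaj)$ on $G_2$ is
\[
(1+tq^3)(1+2tq+2tq^2+t^2q^3).
\]
On $F_4$ it is $(1+tq^4)(1+tq^4+t^2q^8)$ times the polynomial in Example~\ref{D4}.
\end{example}

\begin{remark}
Reiner and Rhoades \cite{RR} conjectured that harmonic algebras of lattice polytopes are finitely generated and Cohen--Macaulay. This is false in general \cite{Cav}, but true for unimodular zonotopes \cite{CP} and for alcoved polytopes of type $A$ \cite{KMT}. Theorem~\ref{weyl} proves both properties for the Voronoi cell of $D_n$, and finite generation for those of $E_6$ and $E_7$. If $\cH$ is Cohen--Macaulay in these two types, then the proof above gives $N=\sum_wt^{\wdes(w)}q^{\smaj(w)}$ there as well. We have not been able to decide whether it is.
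\end{remark}

\section{The remaining Coxeter groups}\label{coxsec}

\begin{theorem}\label{class}
Let $W$ be an irreducible finite Coxeter group and $\cO$ an orbit of roots.
\begin{enumerate}
\item[(a)] If $W$ is not of type $E_8$ or $H_4$, then it has good basic invariants. Hence \eqref{shape} holds, with $N(1,q)=\prod_i[d_i]_q$. If $W$ is also not of type $E_6$ or $E_7$, then $N$ has nonnegative coefficients.
\item[(b)] If $W$ has type $E_8$ or $H_4$, then there are no integers $c_i\ge1$ for which $\cR^W$ has Hilbert series $1/\bigl((1-t)\prod_i(1-t^{c_i}q^{d_i})\bigr)$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (a)]
By Lemma~\ref{series}, we need good invariants and, for positivity, the Cohen--Macaulay property. For a Weyl group, $\cO$ consists up to scaling of the short roots of $\Phi$ or of its dual, so Theorem~\ref{weyl} applies.

\emph{Type $I_2(m)$.} In suitable coordinates, $W=G(m,m,2)$ and $\cO$ spans the lines of $\cO_r$, where $r=m$ for odd $m$ and $r=m/2$ for even $m$. So $\cR$ is Cohen--Macaulay by Proposition~\ref{cm}. Put $u:=x_1^r+\varepsilon x_2^r$, with $\varepsilon=(-1)^{r-1}$. For odd $m$, the basic invariants $x_1x_2$ and $u$ have $\deg_\alpha$ equal to $2$ and $m-1$, and $\deg_\alpha J=m$. For even $m$, the basic invariants $x_1x_2$ and $u^2$ have $\deg_\alpha$ equal to $2$ and $m-2$, and $\deg_\alpha J=m-1$. Lemma~\ref{jac} applies in both cases.

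\emph{Type $H_3$.} Let $f_1$ be the invariant quadratic form. Let $f_2=\ell_1\cdots\ell_6$ and $f_3$ be the products of the linear forms given by the six fivefold axes and the ten threefold axes of the icosahedron. These products are invariant, because they have even degree and the rotation group is perfect. They are basic, because the irreducible form $f_1$ divides neither. Each root is orthogonal to two fivefold axes, two threefold axes and two root lines. So the $f_i$ have $\deg_\alpha$ equal to $2,4,8$, and $\deg_\alpha J=13$. By Lemma~\ref{jac}, they are good.

The fifteen root lines are the pairwise intersections of the planes $\ell_i=0$, and any three $\ell_i$ are independent. We use the specialization method for star configurations \cite{GHM}. Map $T:=\C[v_1,\dots,v_6]$ onto $\C[V]$ by $v_i\mapsto\ell_i$. The kernel is generated by three linear forms. Put $I_m:=\bigcap_{i<j}\langle v_i,v_j\rangle^m$, with $I_m=T$ for $m\le0$. For $m\ge1$, the ring $T/I_m$ is Cohen--Macaulay of dimension $4$ \cite{GHM}. The three linear forms cut its support down to the root lines. They are therefore a regular sequence on $T/I_m$, and the quotient has no embedded component. Consequently they are a regular sequence on $I_m$, with quotient the ideal $\bar I_m$ of polynomials vanishing to order $m$ along the root lines.

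The ring $\bigoplus_{m\in\Z}I_ms^{-m}$ is a normal affine semigroup ring, so it is Cohen--Macaulay \cite{Hoc}. Hence so is its quotient $\bigoplus_m\bar I_ms^{-m}$. Finally, $(\cF_{2k})_d=(\bar I_{d-2k})_d$. Thus $\cR$ is the ring of invariants of the involution acting by $(-1)^{d-m}$ on that quotient, and it is Cohen--Macaulay.
\end{proof}

\begin{proof}[Proof of (b)]
Put $m=3$ for $E_8$ and $m=5$ for $H_4$. The three smallest degrees are $d_1=2$, $d_2=2m+2$ and $d_3=4m$. Fix a root $\alpha$, and filter $\C[V]^W_d$ by the order of vanishing at $\alpha$. For invariant $f$, the number $\deg_\alpha f$ is even, because $f$ is fixed by the reflection in $\alpha$. If the Hilbert series has the stated form, then the jumps of the filtration, with multiplicity, are therefore the numbers $\sum a_io_i$ with $\sum a_id_i=d$. Here $o_i:=d_i-2c_i$, and $o_1=0$.

The lowest term of an invariant at $\alpha$ is a form on $\alpha^\perp$ invariant under the stabilizer of $\alpha$. This stabilizer has type $E_7$ or $H_3$, so its invariants of degree $0$, $2$ or $4$ are unique up to scalars. Hence each of the jumps $0,2,4$ has multiplicity at most one.

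We claim that no nonzero invariant of degree $4m$ vanishes to order $6$ at $\alpha$. Granting this, the even jumps $0,o_2,o_3$ in degree $4m$ must be $0,2,4$ in some order. Then the jump $4$ occurs twice in degree $8m$, a contradiction.

To prove the claim, let $\Pi$ be the plane of a root subsystem $I_2(m)$. It contains $m$ root lines. A binary form of degree $4m$ that vanishes to order $6$ on $m$ lines is zero. So it suffices to show that restriction to $\Pi$ is injective on the three-dimensional space $\C[V]^W_{4m}$.

Measure angles in $\Pi$ from a root. The $2m$ roots in $\Pi$ lie at the even multiples of $\pi/2m$, and all other nonzero projections of roots lie at odd multiples. For $E_8$, the roots have squared length $2$, and there are $162$ other projections, each of squared length $2/3$. For $H_4$, the roots have length $1$, and there are $50$ other projections of each of the squared lengths $\kappa_\pm=\frac12(1\pm1/\sqrt5)$.

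Restrict the power sum $p_d(x):=\sum_{\gamma\in\cO}(\gamma,x)^d$ to the unit circle of $\Pi$. For even $j\le d$, its Fourier coefficient of frequency $j$ is a positive multiple of $\sum_\gamma\rho_\gamma^d\,e^{-\sqrt{-1}\,j\vartheta_\gamma}$, where $(\rho_\gamma,\vartheta_\gamma)$ are the polar coordinates of the projection of $\gamma$. For $d=j=4m$ this sum is positive. For $d=2m+2$ and $j=2m$ it equals
\[
6\cdot2^4-162\,(2/3)^4=64\qquad\text{or}\qquad10-50(\kappa_+^6+\kappa_-^6)=14/5,
\]
respectively. So $p_2^{2m}$, $p_2^{m-1}p_{2m+2}$ and $p_{4m}$ have distinct top frequencies, and their restrictions to $\Pi$ are independent.
\end{proof}

In type $E_8$, replacing the Voronoi cell by another body does not help.

\begin{proposition}
In type $E_8$, define $\cH$ using any $W$-invariant convex body $K$ in place of $\cV$. Then there are no integers $c_i\ge1$ for which $\cH^W$ has Hilbert series $1/\bigl((1-t)\prod_i(1-t^{c_i}q^{d_i})\bigr)$.
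\end{proposition}

\begin{proof}
Suppose there are, and let $f_1$ be the invariant quadratic form. The invariants of degree less than $8$ are spanned by powers of $f_1$. So $f_1$ first occurs in $\cH_{c_1}$, and $f_1^3$ first occurs in $\cH_{3c_1}$.

In particular, $c_1K$ contains a nonzero lattice point. The convex hull of the orbit of that point contains all roots. So $2c_1K$ contains lattice points $\mu$ of each of the squared lengths $0,2,4,6$. Up to degree $7$, the average of $e^{w\mu}$ over $W$ equals $\sum_{j=0}^3\kappa_j|\mu|^{2j}f_1^j$, with positive constants $\kappa_j$ independent of $\mu$. By Vandermonde's determinant, some combination of the four averages has lowest term $f_1^3$. Thus $f_1^3\in\cH_{2c_1}$, a contradiction.
\end{proof}

\end{document}
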